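\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Equilibrium Computation in Resource Allocation Games\\ by Averaged Water-Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harks and Timmermans showed that the pure Nash equilibrium of an atomic
splittable singleton congestion game with player-specific affine costs can be
computed exactly in polynomial time. We give a short, self-contained proof of
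this theorem. The equilibrium load vector is the fixed point of an average of
water-filling maps, and for $n$ players this average is an $\ell_1$-contraction
with factor $n/(n+1)$, whatever the cost coefficients are. Alternating the
contraction with the solution of a linear system reveals the support of the
equilibrium one element at a time. The resulting algorithm is strongly
polynomial and needs $O(n^4m^4)$ arithmetic operations for $m$ resources.

A rounded version of the same map computes an equilibrium of an
integrally-splittable game in polynomial time. Both algorithms apply to
multimarket Cournot oligopolies with firm-specific affine prices and quadratic
costs.
\end{abstract}

\section{Introduction}

An equilibrium is a more convincing prediction when it can be found efficiently.
We consider this problem for \emph{atomic splittable congestion games}, in which
finitely many players divide their demands among resources that become more
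expensive with their load. The difficulty depends on the costs and on the
strategy spaces. If the costs are affine and common to all players, the equilibria
minimize a convex potential (Cominetti et al.~\cite{CCS09}). If they are affine
and player-specific, the problem is PPAD-complete on networks (Klimm and
Warode~\cite{KW18}). Between these cases lie the \emph{singleton} games with
player-specific affine costs. For them, Harks and Timmermans~\cite{HT22,HT22c}
proved that the exact equilibrium can be computed in polynomial time.

Their proof passes through games in which demands come in packets. It bounds the
distance between equilibria for different packet sizes, halves the packet size
repeatedly, and repairs the equilibrium at each scale with an algorithm of Harks,
Klimm and Peis~\cite{HKP18}. Determinant estimates then show when the packets are
small enough to identify the support of the continuous equilibrium. In this paper
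we prove the theorem directly in the continuous game.

\subsection{Our Results and Techniques}

\paragraph{Atomic Splittable Congestion Games.}
We compute the exact equilibrium of a singleton game with $n$ players and $m$
resources in $O(n^4m^4)$ arithmetic operations (Theorem~\ref{thm:main}). The bound
in~\cite{HT22,HT22c} is $O((nm)^3+n^5m^{10}\log(\delta/k_0))$, where $\delta$ is
the largest demand and the final packet size $k_0$ depends on the numbers in the
input. We are not aware of an earlier strongly polynomial algorithm. The proof has
two steps.
\begin{enumerate}
\item Given a guess $y$ for the load vector, let player $i$ pour her demand on top
of $y$ so as to equalize her marginal costs, and call the resulting vector
$W_i(y)$. Each $W_i$ is nonexpansive in the $\ell_1$-norm. Hence
\[
T=\frac{W_1+\dots+W_n}{n+1}
\]
is a contraction, and its fixed point is the equilibrium load vector. This gives
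existence, uniqueness and geometric convergence at once.
\item Suppose that part of the equilibrium support is known, and solve the
equilibrium equations on that part. The error in the loads is at most twice the
equilibrium flow outside the known part. After a few applications of $T$, the
error is so small that the largest computed flow outside the known part must
belong to the support.
\end{enumerate}
Apart from first-order optimality conditions, we use only Banach's fixed point
theorem and Gaussian elimination. Sections~\ref{sec:sens} and~\ref{sec:alg}
contain the whole argument.

\paragraph{Integrally-Splittable Games.}
Games with packets are no longer needed for the main theorem, but the same idea
solves them. If $D$ is the total number of packets, iterating a rounded version of
$T$ from zero reaches an equilibrium after $O(n(m+\log D))$ steps
(Theorem~\ref{thm:integral}).

\paragraph{Multimarket Cournot Oligopolies.}
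The reduction of Harks and Timmermans transfers both algorithms to oligopolies
with firm-specific affine prices and quadratic costs (Theorem~\ref{thm:cournot}).
Their paper also bounds the distance between real and integral equilibria. We
neither use nor revisit those bounds.

\subsection{Related Work}

\paragraph{Atomic Splittable Congestion Games.}
Uniqueness of equilibria on parallel links goes back to Orda et al.~\cite{ORS93}.
For convex costs on parallel links, Bhaskar and Lolakapuri~\cite{BL18} search over
the players' marginal costs, in time exponential in $n$ or in $m$.
Integrally-splittable games were studied by Tran-Thanh et al.~\cite{TT11} and by
Harks et al.~\cite{HKP18}. Recently, Harks~\cite{Harks26} extended the
packet-halving method to polymatroid strategy spaces, which we do not treat.

\paragraph{Multimarket Cournot Oligopolies.}
Abolhassani et al.~\cite{ABHMS14} gave algorithms for markets in which all firms
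face the same price. The work closest in spirit to our first step is that of
Hajiaghayi and Mahdavi~\cite{HM26}. They allow firm-specific concave polynomial
prices and convex polynomial costs of total production, and they compute an
$\varepsilon$-equilibrium in time polynomial in the input size and
$\log(1/\varepsilon)$. Their method adjusts one marginal charge per firm and
bounds the decrease of a total residual in each update. Our model is narrower. In
return, iterating on loads gives an explicit contraction, and the output is exact.

\paragraph{Fixed Point Methods and Support Identification.}
Several ingredients are borrowed. Responding to an aggregate that already includes
one's own quantity is the backward reply of Selten~\cite{Selten70} and
Novshek~\cite{Novshek85}. Lemma~\ref{lem:nonexp} is an instance of the principle
of Crandall and Tartar~\cite{CT80} that maps preserving order and mass are
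$\ell_1$-nonexpansive. Contraction arguments for water-filling are familiar from
power control, under conditions on the interference; see Scutari et
al.~\cite{SPB08}. Growing a set of edges known to be in the support, and
restarting from the linear system that they define, follows the algorithm of
V\'egh~\cite{Vegh16} for separable convex flows, in the tradition of
Tardos~\cite{Tardos85}. Iterating a monotone map from the bottom of a lattice is
standard in game theory (Topkis~\cite{Topkis79}).

\section{Preliminaries}\label{sec:prelim}

Throughout, $\norm{\cdot}$ is the $\ell_1$-norm and $t^+:=\max\{t,0\}$. An
algorithm is \emph{strongly polynomial} if its number of arithmetic operations and
comparisons is polynomial in $n$ and $m$, and all numbers it produces have
encoding length polynomial in that of the input.

\paragraph{Atomic Splittable Singleton Games.}
A game $\G$ has players $N=\{1,\dots,n\}$ and a set $E$ of $m$ resources. Player
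$i$ has a demand $d_i\in\Q_{>0}$, a nonempty set $E_i\subseteq E$ of allowed
resources, and for each $e\in E_i$ a cost function
\[
c_{i,e}(t)=a_{i,e}t+b_{i,e},\qquad a_{i,e}\in\Q_{>0},\quad b_{i,e}\in\Q .
\]
Players without demand and resources that nobody may use are deleted beforehand.
A strategy of player $i$ is a vector $x_i\in\R^E_{\ge0}$ that vanishes outside
$E_i$ and sums to $d_i$. In a profile $x=(x_i)_{i\in N}$, resource $e$ has load
$x_e:=\sum_i x_{i,e}$, and we call $\sum_i x_i\in\R^E$ the \emph{load vector}.
Player $i$ pays $\pi_i(x):=\sum_{e\in E_i}c_{i,e}(x_e)\,x_{i,e}$. A profile is an
\emph{equilibrium} if no player can pay less by changing only her own strategy.

\begin{lemma}\label{lem:kkt}
A profile $x$ is an equilibrium if and only if for every $i$ there is
$\lambda_i\in\R$ such that $c_{i,e}(x_e+x_{i,e})\ge\lambda_i$ for all $e\in E_i$,
with equality whenever $x_{i,e}>0$.
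\end{lemma}
\begin{proof}
The function $\pi_i$ is convex in $x_i$, and
$\partial\pi_i/\partial x_{i,e}=c_{i,e}(x_e+x_{i,e})$. So this is the first-order
condition for a minimum over a simplex.
\end{proof}

\paragraph{Integral Singleton Games.}
In a \emph{$k$-integral} game, all $d_i$ and $x_{i,e}$ are multiples of a packet
size $k\in\Q_{>0}$. Measuring quantities in packets replaces $d_i$ by $d_i/k$ and
$a_{i,e}$ by $ka_{i,e}$, and divides each $\pi_i$ by $k$. We may therefore assume
$k=1$.

\begin{lemma}[cf.\ Groenevelt~\cite{Groenevelt91}]\label{lem:kkt-int}
A profile $x$ of a $1$-integral game is an equilibrium if
$c_{i,e}(x_e+x_{i,e}-1)\le c_{i,f}(x_f+x_{i,f}+1)$ for all $i\in N$ and
$e,f\in E_i$ with $x_{i,e}>0$.
\end{lemma}
\begin{proof}
If the other players put $\ell$ packets on $e$, the $j$th packet of player $i$ on
$e$ raises her cost by $c_{i,e}(\ell+2j-1)$, which increases with $j$. The
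condition says that she pays the $d_i$ smallest of all these increments.
\end{proof}

\section{Sensitivity of Water-Filling}\label{sec:sens}

For $y\in\R^E$, the \emph{response} of player $i$ to $y$ is the strategy $X_i(y)$
with
\[
X_{i,e}(y):=\bigl(c_{i,e}^{-1}(\lambda)-y_e\bigr)^+\qquad(e\in E_i),
\]
where the \emph{level} $\lambda=\lambda_i(y)$ is chosen so that the entries sum to
$d_i$. As a function of $\lambda$, the sum is continuous and piecewise linear. It
is zero at first and then increases strictly to infinity. Hence the level is
unique, and we find it by sorting and scanning the breakpoints $c_{i,e}(y_e)$. In
this notation, Lemma~\ref{lem:kkt} says for a profile $x$ with load vector $y$:
\begin{equation}\label{eq:char}
x\text{ is an equilibrium}\iff x_i=X_i(y)\text{ for all }i\in N.
\end{equation}
Put
\[
W_i(y):=y+X_i(y),\qquad T(y):=\frac1{n+1}\sum_{i\in N}W_i(y).
\]

\begin{lemma}\label{lem:nonexp}
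For all $i\in N$ and $y,y'\in\R^E$ we have $\norm{W_i(y)-W_i(y')}\le\norm{y-y'}$.
\end{lemma}
\begin{proof}
By symmetry, assume $\lambda_i(y)\le\lambda_i(y')$. Let $v:=y-y'$ and
$z:=W_i(y)-W_i(y')$. For $e\in E_i$ we have
$W_{i,e}(y)=\max\{y_e,\,c_{i,e}^{-1}(\lambda_i(y))\}$, and likewise for $y'$, so
$z_e\le v_e^+$. For $e\notin E_i$ we have $z_e=v_e$. Thus $z_e^+\le v_e^+$ for all
$e$. Both responses sum to $d_i$, so $\sum_e z_e=\sum_e v_e$. Since $|t|=2t^+-t$,
it follows that $\norm{z}\le\norm{v}$.
\end{proof}

\begin{theorem}\label{thm:contraction}
The game $\G$ has a unique equilibrium $x^*$, and its load vector $y^*$ is the
unique fixed point of $T$. For all $y\in\R^E$, $i\in N$ and $t\in\Z_{\ge0}$,
\[
\norm{X_i(T^t(y))-x_i^*}\le 2\Bigl(\frac n{n+1}\Bigr)^t\norm{y-y^*}.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:nonexp}, $T$ is a contraction with factor $n/(n+1)$, so it has a
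unique fixed point $y^*$. The equation $T(y)=y$ is equivalent to $\sum_iX_i(y)=y$.
By~\eqref{eq:char}, the profile $x_i^*:=X_i(y^*)$ is therefore the only
equilibrium. Finally, $X_i(y)=W_i(y)-y$ is $2$-Lipschitz by
Lemma~\ref{lem:nonexp}, which gives the estimate.
\end{proof}

\section{A Strongly Polynomial Algorithm for Atomic Splittable Games}\label{sec:alg}

Let $P:=\{(i,e)\mid i\in N,\ e\in E_i\}$ and $q:=|P|$, so that $n,m\le q\le nm$.
Let $F^*:=\{(i,e)\in P\mid x^*_{i,e}>0\}$ be the support of the equilibrium.

\subsection{The Algorithm}

For $F\subseteq P$ write $F_i:=\{e\mid(i,e)\in F\}$. We set $x_{i,e}:=0$ for
$(i,e)\notin F$ and consider the linear system
\begin{equation}\tag{$L_F$}\label{eq:LF}
c_{i,e}(x_e+x_{i,e})=\lambda_i\quad\text{for }(i,e)\in F,
\qquad\quad
\sum_{e\in E}x_{i,e}=d_i\quad\text{if }F_i\ne\emptyset .
\end{equation}
The unknowns are the $x_{i,e}$ with $(i,e)\in F$ and the $\lambda_i$ with
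$F_i\ne\emptyset$. The system is square, and there are no sign constraints. We
write $y^F:=\sum_ix_i$ for the load vector of its solution; in particular
$y^\emptyset=0$. Algorithm~\ref{alg:real} enlarges $F$ until $y^F=y^*$.

\begin{algorithm}[ht]
\KwIn{an atomic splittable singleton game $\G$}
\KwOut{the equilibrium of $\G$}
$F\leftarrow\emptyset$;\quad $K\leftarrow n\lceil\log_2(16q)\rceil$\;
solve \eqref{eq:LF} and set $y\leftarrow y^F$\;\label{line:solve}
\lIf{$T(y)=y$}{\Return{$(X_i(y))_{i\in N}$}}\label{line:test}
$y\leftarrow T^K(y)$\;\label{line:iterate}
add to $F$ a pair $(i,e)\in P\setminus F$ maximizing $X_{i,e}(y)$, and go to
line~\ref{line:solve}\;\label{line:add}
\caption{Growing the support.}\label{alg:real}
\end{algorithm}

\subsection{Correctness}

For $F\subseteq F^*$, let $\rho(F):=\sum_{(i,e)\in P\setminus F}x^*_{i,e}$ be the
equilibrium flow that $F$ misses.

\begin{lemma}\label{lem:system}
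If $F\subseteq F^*$, then \eqref{eq:LF} has a unique solution and
$\norm{y^F-y^*}\le2\rho(F)$.
\end{lemma}
\begin{proof}
Consider vectors $u_1,\dots,u_n\in\R^E$ with sum $v$ such that, for every $i$ with
$F_i\neq\emptyset$,
\begin{equation}\label{eq:hom}
\sum_{e\in E}u_{i,e}=0
\qquad\text{and}\qquad
a_{i,e}(v_e+u_{i,e})\text{ is the same for all }e\in F_i .
\end{equation}
Put $r_i:=\sum_{e\notin F_i}|u_{i,e}|$. If $F_i\ne\emptyset$, the numbers
$v_e+u_{i,e}$ with $e\in F_i$ have a common sign, so
\[
\sum_{e\in F_i}|v_e+u_{i,e}|
=\Bigl|\sum_{e\in F_i}v_e-\sum_{e\notin F_i}u_{i,e}\Bigr|
\le\sum_{e\in F_i}|v_e|+r_i .
\]
On the resources outside $F_i$ we use the triangle inequality. For every $i$ this
gives $\norm{v+u_i}\le\norm{v}+2r_i$. The $n$ vectors $v+u_i$ sum to $(n+1)v$, and
hence
\begin{equation}\label{eq:v}
\norm{v}\le2\sum_{i\in N}r_i .
\end{equation}

A solution $(u,\lambda)$ of the homogeneous version of \eqref{eq:LF}
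satisfies~\eqref{eq:hom} with all $r_i=0$. Then $v=0$ by~\eqref{eq:v}, next
$u_i=0$ because $\norm{v+u_i}\le\norm{v}$, and finally $\lambda=0$. So
\eqref{eq:LF} has a unique solution $x$. As $F\subseteq F^*$, Lemma~\ref{lem:kkt}
shows that $u:=x-x^*$ satisfies~\eqref{eq:hom}. Here $v=y^F-y^*$ and
$\sum_ir_i=\rho(F)$, so \eqref{eq:v} is the claimed bound.
\end{proof}

\begin{lemma}\label{lem:rounds}
Algorithm~\ref{alg:real} returns $x^*$ after at most $q+1$ rounds.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:contraction}, the only possible output is $x^*$. It remains to
show that every round starting with $F\subseteq F^*$ either returns or adds a new
element of $F^*$. If it does not return, then $y^F\ne y^*$, so $\rho:=\rho(F)>0$ by
Lemma~\ref{lem:system}. Since $(1+1/n)^n\ge2$, we have $(n/(n+1))^K\le1/(16q)$.
After line~\ref{line:iterate}, Theorem~\ref{thm:contraction} and
Lemma~\ref{lem:system} give
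\[
|X_{i,e}(y)-x^*_{i,e}|\le2\cdot\frac1{16q}\cdot2\rho=\frac{\rho}{4q}
\qquad\text{for all }(i,e)\in P .
\]
Some pair in $P\setminus F$ has $x^*_{i,e}\ge\rho/q$, and thus
$X_{i,e}(y)\ge3\rho/(4q)$. Every pair outside $F^*$ has $X_{i,e}(y)\le\rho/(4q)$.
Hence the pair chosen in line~\ref{line:add} lies in $F^*$.
\end{proof}

\subsection{Running Time}

We use that Gaussian elimination solves a nonsingular rational system of order $s$
in $O(s^3)$ arithmetic operations on numbers of polynomial encoding length
(Edmonds~\cite{Edmonds67}).

\begin{theorem}\label{thm:main}
The exact equilibrium of an atomic splittable singleton congestion game with
player-specific affine costs can be computed in strongly polynomial time, using
$O(q^4)\subseteq O(n^4m^4)$ arithmetic operations and comparisons.
\end{theorem}
\begin{proof}
A round solves one system of order at most $2q$ and computes all responses $K+2$
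times, at a cost of $O(q\log(2q))$ each time. This makes $O(q^3)$ operations per
round, and Lemma~\ref{lem:rounds} gives the total.

Only the set $F$ is passed from one round to the next, so it suffices to bound the
numbers within a round. The vector $y^F$ has polynomial encoding length. If $S_i$
is the support of $X_i(y)$, then
\[
\lambda_i(y)=\frac{d_i+\sum_{e\in S_i}(y_e+b_{i,e}/a_{i,e})}{\sum_{e\in S_i}1/a_{i,e}} .
\]
Thus $T(y)=Ay+h$, where $A$ and $h$ depend only on the input and the sets $S_i$,
and can be written over a common denominator with polynomially many bits. If we
also store $y$ over a common denominator, each of the $K$ applications of $T$ adds
only polynomially many bits.
\end{proof}

\section{A Polynomial Algorithm for Integral Games}\label{sec:integral}

We now consider a $1$-integral game with $D:=\sum_id_i$ packets. In this section,
rounding down counts as an arithmetic operation.

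\subsection{The Algorithm}

A \emph{slot} of player $i$ is a pair $(e,h)$ with $e\in E_i$ and $h\in\Z_{\ge1}$.
Its price is $c_{i,e}(h)$. We order her slots by price and break ties by a fixed
order of the resources. Given $y\in\Z^E_{\ge0}$, a slot $(e,h)$ is \emph{free} if
$h>y_e$. Player $i$ takes the first $d_i$ free slots, and $\hat X_{i,e}(y)$ denotes
the number she takes on $e$. With $\hat W_i(y):=y+\hat X_i(y)$, these are the slots
$(e,h)$ with $y_e<h\le\hat W_{i,e}(y)$.

\begin{lemma}\label{lem:slots}
If $y\le y'$, then $\hat W_i(y)\le\hat W_i(y')$. Moreover, $\hat X_i(y)$ can be
computed in $O(m\log(2m))$ operations.
\end{lemma}
\begin{proof}
Let $h:=\hat W_{i,e}(y)$. If $h\le y'_e$, then $h\le\hat W_{i,e}(y')$. Otherwise
the slot $(e,h)$ is taken under $y$ and free under $y'$. Raising $y$ to $y'$
creates no new free slots ahead of it, so it is still taken, and again
$h\le\hat W_{i,e}(y')$.

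The free slots of price at most $\lambda_i(y)$ come first among the free slots, and
exactly $\lfloor X_{i,e}(y)\rfloor$ of them lie on $e$. Their number is greater
than $d_i-m$ and at most $d_i$. We take them all, and then take the remaining slots
one by one from a heap.
\end{proof}

To avoid the division in $T$, we work with the undivided sum and split it into
$n+1$ almost equal integral parts. For $w\in\Z^E_{\ge0}$ and $j=1,\dots,n+1$, let
$w^j_e:=\lfloor(w_e+j-1)/(n+1)\rfloor$. Each $w^j$ is nondecreasing in $w$.
Dividing $w_e$ by $n+1$ with remainder shows Hermite's identity
$w^1+\dots+w^{n+1}=w$, as well as
\begin{equation}\label{eq:parts}
w^j\le w^{n+1}\le w^j+\one,\qquad w^{n+1}_e=\lceil w_e/(n+1)\rceil,
\end{equation}
where $\one$ is the all-ones vector. Player $i$ responds to the $i$th part:
\begin{equation}\label{eq:That}
\hat T(w):=\sum_{i\in N}\hat W_i(w^i)=w-w^{n+1}+\sum_{i\in N}\hat X_i(w^i).
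\end{equation}

\begin{algorithm}[ht]
\KwIn{a $1$-integral singleton game}
\KwOut{an equilibrium}
$w\leftarrow0$\;
\lWhile{$\hat T(w)\ne w$}{$w\leftarrow\hat T(w)$}
\Return{$(\hat X_i(w^i))_{i\in N}$}\;
\caption{Rounded water-filling.}\label{alg:int}
\end{algorithm}

\subsection{Correctness}

\begin{lemma}\label{lem:int-correct}
If $\hat T(w)=w$, then the profile $x_i:=\hat X_i(w^i)$ is an equilibrium.
\end{lemma}
\begin{proof}
By~\eqref{eq:That}, the load vector of $x$ is $w^{n+1}$. So~\eqref{eq:parts} gives
$w^i_e\le x_e\le w^i_e+1$ for all $i$ and $e$. For $e,f\in E_i$ with $x_{i,e}>0$ we
obtain
\[
c_{i,e}(x_e+x_{i,e}-1)\le c_{i,e}(w^i_e+x_{i,e})
\le c_{i,f}(w^i_f+x_{i,f}+1)\le c_{i,f}(x_f+x_{i,f}+1).
\]
The middle inequality compares a slot that is taken with a free slot that is not.
Now apply Lemma~\ref{lem:kkt-int}.
\end{proof}

\subsection{Running Time}

\begin{theorem}\label{thm:integral}
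An equilibrium of a $k$-integral singleton game with player-specific affine costs
and $D=\sum_id_i/k$ packets can be computed in polynomial time, using
$O\bigl(n^2m\log(2m)\,(m+\log D)\bigr)$ operations.
\end{theorem}
\begin{proof}
Let $k=1$. By Lemmas~\ref{lem:slots} and~\ref{lem:int-correct}, it suffices to show
that Algorithm~\ref{alg:int} stops after $O(n(m+\log D))$ iterations and keeps
$\norm{w}\le(n+1)D$.

The map $\hat T$ is monotone and $\hat T(0)\ge0$, so the iterates are
nondecreasing. By~\eqref{eq:That}, an iteration lowers $R:=(n+1)D-\norm{w}$ by
\[
g:=\norm{\hat T(w)-w}=D-\norm{w^{n+1}} .
\]
The formula for $w^{n+1}$ in~\eqref{eq:parts} yields
\[
\frac R{n+1}-m\le g\le\frac R{n+1}.
\]
As $g\ge0$, the upper bound shows that $R\ge0$ throughout. While $R\ge2(n+1)m$, the
lower bound gives $g\ge R/(2n+2)$. Since $R$ starts at $(n+1)D$, this phase has at
most $1+(2n+2)\ln D$ iterations. Every iteration lowers $R$ by at least one, so at
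most $2(n+1)m$ further iterations follow.
\end{proof}

\section{Multimarket Cournot Oligopoly}\label{sec:cournot}

In an oligopoly $\M$ with $n$ firms and $m$ markets, firm $i$ chooses a quantity
$x_{i,e}\ge0$ for each market $e\in E_i$. It faces the price
$p_{i,e}(t)=s_{i,e}-r_{i,e}t$ and, with $Q_i:=\sum_ex_{i,e}$, earns
\[
u_i(x):=\sum_{e\in E_i}p_{i,e}(x_e)\,x_{i,e}-\gamma_iQ_i^2 .
\]
All data are rational, with $r_{i,e}>0$ and $\gamma_i\ge0$. In an \emph{integral}
oligopoly the quantities must be integers. The reduction below is that of Harks and
Timmermans~\cite{HT22}. We add a treatment of firms with $\gamma_i=0$, for which it
would produce a resource of slope zero.

\begin{theorem}\label{thm:cournot}
An exact equilibrium of $\M$ can be computed in strongly polynomial time, using
$O(n^4m^4)$ operations. An equilibrium of an integral oligopoly can be computed in
polynomial time.
\end{theorem}
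\begin{proof}
Let $d_i:=1+\sum_{e\in E_i}(s_{i,e}/r_{i,e})^+$, rounded up in the integral case. A
quantity above $(s_{i,e}/r_{i,e})^+$ is sold at a negative price, and the firm
gains by resetting it to zero. So an equilibrium under the constraints $Q_i\le d_i$
is an equilibrium of $\M$.

Suppose first that all $\gamma_i$ are positive. We form a congestion game with
demands $d_i$ and costs $c_{i,e}:=-p_{i,e}$. Each player $i$ also gets a private
resource with cost function $t\mapsto\gamma_i(t-2d_i)$, which receives the
remainder $d_i-Q_i$. This is a bijection between strategies, and
\[
\pi_i=-\sum_{e\in E_i}p_{i,e}(x_e)\,x_{i,e}+\gamma_i(Q_i^2-d_i^2)=-u_i-\gamma_id_i^2 .
\]
Hence equilibria correspond, and Theorems~\ref{thm:main} and~\ref{thm:integral}
apply.

Now let $\gamma_i=0$. In the real case, firm $i$ plays a best response exactly when
$x_{i,e}=(s_{i,e}/r_{i,e}-x_e)^+$ for all $e\in E_i$. A firm that serves only
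market $e$, with price $p_{i,e}$ and cost coefficient $r_{i,e}/2$, plays a best
response exactly when its quantity is $\frac12(s_{i,e}/r_{i,e}-x_e)^+$. Before the
reduction we therefore replace firm $i$ by two such firms for each $e\in E_i$, and
afterwards we add up their quantities. The congestion game still has $q=O(nm)$.

In the integral case, let $\Lambda$ be a common denominator of the price
coefficients, so that all profits of firm $i$ are multiples of $1/\Lambda$. Raising
$\gamma_i$ to $1/(2\Lambda d_i^2)$ lowers these profits by at most $1/(2\Lambda)$
when $Q_i\le d_i$. Every profitable deviation thus remains profitable, and an
equilibrium of the modified oligopoly is an equilibrium of $\M$.
\end{proof}

\end{document}
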